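\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Assum}[Theorem]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cont}{cont}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathbf f}
\newcommand{\bu}{\mathbf u}
\newcommand{\bF}{\mathbf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\frp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\lc}{\lambda_{\mathbf c}}

\begin{document}
\title[Decomposition numbers of cyclotomic Brauer algebras]
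{Decomposition numbers of the cyclotomic Brauer algebra over the complex field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rui and Song identified the decomposition numbers of a complex cyclotomic Brauer algebra having arbitrary parameters with multiplicities in parabolic tilting modules of type $D_n$, and hence with values of parabolic Kazhdan--Lusztig polynomials. Their theorem assumes a saturation condition on weights. We give a short proof of it that does not need this condition.
\end{abstract}
\maketitle

\section{Introduction}
The ground field is $\C$ unless another ring is named. Modules over Brauer algebras are right modules, and $k,r$ are positive integers.

We prove the main theorem of Rui and Song \cite[Theorem~D]{RS2} on the cyclotomic Brauer algebra of level $k$ with arbitrary parameters. Put $\bu_j=(u_1,\dots,u_j)$ and, in the notation of Definition~\ref{def},
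\[
B=B_{k,r}((-1)^k\bu_k),\qquad \cB=B_{2k,r}(\bu_{2k}).
\]
The plan is theirs, and for $k=1$ it is due to Ehrig and Stroppel \cite{ES}: for suitable $u_{k+1},\dots,u_{2k}$, the algebra $B$ is a corner of $\cB$, and $\cB$ is the endomorphism algebra of a tilting module. What changes is the way the steps are proved.

Let $\Lambda_{a,r}$ be the set of $a$-partitions of $r,r-2,r-4,\dots$. Appending empty components embeds $\Lambda_{k,r}$ in $\Lambda_{2k,r}$. We write $C_k(\lambda)$ and $C_{2k}(\lambda)$ for the cell modules of $B$ and $\cB$ (see \S\ref{sec:cba}), and $D_k(\lambda)$, $D_{2k}(\lambda)$ for their quotients by the radicals of the invariant forms. Two complex numbers are \emph{$r$-disjoint} if neither their sum nor their difference is an integer of absolute value less than $r$. The \emph{Fitting idempotent} of an element $Y$ of a finite-dimensional algebra is the idempotent of $\C[Y]$ that projects onto the generalized eigenspaces with non-zero eigenvalue. Let $e\in\cB$ be the Fitting idempotent of $\prod_{j=1}^r\prod_{t=k+1}^{2k}(x_j-u_t)$.

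\begin{THEOREM}\label{A}
Let $u_j$ and $u_t$ be $r$-disjoint whenever $j<t$ and $k<t\le 2k$. There is an isomorphism $B\cong e\cB e$ under which
\[
C_{2k}(\lambda)e\cong C_k(\lambda),\qquad D_{2k}(\lambda)e\cong D_k(\lambda)\qquad(\lambda\in\Lambda_{k,r}).
\]
For all other $\lambda\in\Lambda_{2k,r}$ one has $C_{2k}(\lambda)e=0$.
\end{THEOREM}

Now fix any $\bu_k\in\C^k$ and put $U=\max_{t\le k}|u_t|$. Given positive integers $q_1,\dots,q_k$, let $p_t=q_1+\dots+q_t$ and $n=p_k$. Let $\frp\subset\mathfrak{so}_{2n}$ be the standard parabolic subalgebra with Levi factor $\mathfrak{gl}_{q_1}\oplus\dots\oplus\mathfrak{gl}_{q_k}$, and set
\[
\lc=\sum_{t=1}^k\Big(u_t+p_{t-1}-n+\frac12\Big)(\epsilon_{p_{t-1}+1}+\dots+\epsilon_{p_t}),
\qquad u_{2k+1-t}=q_t-u_t\quad(1\le t\le k).
\]
We write $M^\frp(\nu)$ and $T^\frp(\nu)$ for the parabolic Verma module and the indecomposable tilting module of highest weight $\nu$ in $\mathcal O^\frp$. The following are the requirements that \cite{RS2} places on the $q_t$, with an explicit bound in place of $q_t\gg0$.

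\begin{Assum}\label{ass}
The module $M^\frp(\lc)$ is simple, $\bu_{2k}$ satisfies the hypothesis of Theorem~\ref{A}, and $q_t>2r(r+U)$ for all $t$.
\end{Assum}

\begin{THEOREM}\label{B}
Assumption~\ref{ass} holds if $q_t-q_{t+1}\ge 4r(r+U)$ for $1\le t\le k$, where $q_{k+1}=0$.
\end{THEOREM}

Let $V$ be the natural $\mathfrak{so}_{2n}$-module and $M_r=M^\frp(\lc)\otimes V^{\otimes r}$. The first isomorphism below is a case of \cite[Theorem~5.4]{RS1}. Its proof is brief, so we include it.

\begin{THEOREM}\label{Cthm}
Under Assumption~\ref{ass}, $\cB^{\rm op}\cong\End_{\mathcal O^\frp}(M_r)$ and $B^{\rm op}\cong e\End_{\mathcal O^\frp}(M_r)e$.
\end{THEOREM}

For $\lambda\in\Lambda_{2k,r}$, let $\hat\lambda$ be the weight such that the coordinates of $\hat\lambda-\lc$ in positions $p_{t-1}+1,\dots,p_t$ are
\[
(\lambda^{(t)}_1,\lambda^{(t)}_2,\dots,0,\dots,0,\dots,-\lambda^{(2k+1-t)}_2,-\lambda^{(2k+1-t)}_1).
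\]
Let $\bF_r$ and $\bF_{r,k}$ be the images of $\Lambda_{2k,r}$ and $\Lambda_{k,r}$. Thus $\hat\lambda\in\bF_{r,k}$ exactly when $\hat\lambda-\lc$ has no negative coordinate. Let $\bar\bF_r$ consist of those $\nu\in\bF_r$ for which $T^\frp(\nu)$ is a summand of $M_r$. For $\nu\in\bF_r$ we have the $\cB$-module
\[
S(\nu)=\Hom_{\mathcal O^\frp}(M^\frp(\nu),M_r).
\]
Let $D(\nu)$ be the head of the projective module $\Hom_{\mathcal O^\frp}(T^\frp(\nu),M_r)$ if $\nu\in\bar\bF_r$, and $0$ otherwise. By \cite{AST}, this is the quotient of $S(\nu)$ by the radical of its form, as in \cite{RS2}. Put $\bar\bF_{r,k}=\{\nu\in\bF_r\mid D(\nu)e\ne0\}$. Call $\lambda\in\Lambda_{k,r}$ \emph{exceptional} if $\lambda=\emptyset$, so that $r$ is even, and the parameters $\omega_0,\dots,\omega_{k-1}$ of $B$ all vanish.

\begin{THEOREM}\label{D}
Let $\bu_k\in\C^k$ be arbitrary, and let $q_1,\dots,q_k$ satisfy Assumption~\ref{ass}.
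\begin{enumerate}
\item For $\lambda\in\Lambda_{2k,r}$ we have $S(\hat\lambda)e\cong C_{2k}(\lambda)e$. This module is non-zero exactly when $\hat\lambda\in\bF_{r,k}$, and it is then the cell module $C_k(\lambda)$ of $B$.
\item If $\lambda\in\Lambda_{k,r}$ is not exceptional, then
\[
D(\hat\lambda)e\ne0\iff D_{2k}(\lambda)\neq0\iff\hat\lambda\in\bar\bF_r .
\]
For all other $\lambda\in\Lambda_{2k,r}$ we have $D(\hat\lambda)e=0$. In particular $\bar\bF_{r,k}=\bF_{r,k}\cap\bar\bF_r$ when there is no exceptional label.
\item The modules $D(\hat\mu)e$, $\hat\mu\in\bar\bF_{r,k}$, are the simple $B$-modules, each listed once.
\item $[S(\hat\lambda)e:D(\hat\mu)e]=(T^\frp(\hat\mu):M^\frp(\hat\lambda))$ for $\hat\lambda\in\bF_{r,k}$ and $\hat\mu\in\bar\bF_{r,k}$.
\end{enumerate}
\end{THEOREM}

The numbers in (4) are values of parabolic Kazhdan--Lusztig polynomials \cite{So}. In \cite{RS2}, our $C_{2k}(\lambda)$ is written $C(f,\lambda')$, where $|\lambda|=r-2f$, and $D_{2k}(\lambda)\ne0$ is expressed as $(f,\lambda')\in\bar\Lambda_{2k,r}$. The theorem is proved there assuming that $\bF_0,\dots,\bF_r$ are saturated, and (2)--(4) also assume that no label is exceptional. Saturation is verified in \cite[Theorem~E]{RS2} under a hypothesis which, for large $q_t$, says that no two of $u_1,\dots,u_k$ differ by an integer. In general it is conjectured there. We do not decide that conjecture, but Theorem~\ref{D} gives the consequence for which it was made.

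Three arguments make the proof short.
\begin{itemize}
\item In \cite{ES,RS2} the Brauer relations in the corner algebra are checked by long computations with square roots. We show first, by counting dimensions, that the corner meets the right ideal generated by the undotted cups trivially (Lemma~\ref{key}). Modulo that ideal the new crossings act like the old ones, so the hard relations are inherited. The same count shows that the new elements generate the corner.
\item The identification of cell modules in \cite{RS2} is imported from \cite[Theorem~D]{GR1}, which rests on a classification of singular vectors and on saturation. We construct no singular vectors. A bound on weights (Lemma~\ref{weight}) puts one chain of ideals inside another, and the two chains have the same dimensions.
\item With the $q_t$ in decreasing order, the Casimir element alone proves that $M^\frp(\lc)$ is simple. This replaces the case analysis in \cite{RS2}, which uses a refinement of Jantzen's criterion.
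\end{itemize}

We use no result of \cite{RS2} and none of the main theorems of \cite{GR1}. What we quote is the structure theory (F1)--(F5) in \S\ref{sec:cba}, together with the action of $\cB$ on $M_r$ and the textbook facts on $\mathcal O^\frp$ in \S\ref{sec:O}. Gao and Rui \cite{GR2} have recently computed the graded decomposition numbers through $\imath$-canonical bases when the parameters are all integral or all half-integral. They also change level and use tilting modules of type $D$, but their route passes through $\imath$-Kac--Moody $2$-categories (see also \cite{GRS,BSW}). We need none of that theory, and we obtain no gradings.

Section~2 proves Theorem~\ref{A}. Section~3 proves Theorems~\ref{B} and~\ref{Cthm}. Section~4 identifies the cell modules and proves Theorem~\ref{D}.

\section{The cyclotomic Brauer algebra and its idempotent truncation}

\subsection{Cyclotomic Brauer algebras}\label{sec:cba}
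\begin{Defn}[\cite{AMR}]\label{def}
Given $\bu=(u_1,\dots,u_a)$, define scalars $\omega_l$ by
\begin{equation}\label{adm}
\sum_{l\ge0}\omega_lu^{-l}+u-\frac12=\Big(u-\frac{(-1)^a}2\Big)\prod_{t=1}^a\frac{u+u_t}{u-u_t}.
\end{equation}
The algebra $B_{a,r}(\bu)$ has generators $s_i,e_i$ $(1\le i<r)$ and $x_j$ $(1\le j\le r)$, with relations
\begin{itemize}
\item[(R1)] $s_i^2=1$ and $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$;
\item[(R2)] the $x_j$ commute; $s_i$ and $e_i$ commute with $s_j,e_j$ for $|i-j|>1$, and with $x_j$ for $j\ne i,i+1$;
\item[(R3)] $s_ix_i-x_{i+1}s_i=e_i-1=x_is_i-s_ix_{i+1}$;
\item[(R4)] $e_i(x_i+x_{i+1})=0=(x_i+x_{i+1})e_i$;
\item[(R5)] $e_ie_je_i=e_i$ for $|i-j|=1$;
\item[(R6)] $s_ie_i=e_i$, \ $s_ie_{i+1}e_i=s_{i+1}e_i$, \ $e_is_i=e_i$, \ $e_ie_{i+1}s_i=e_is_{i+1}$;
\item[(R7)] $e_1x_1^le_1=\omega_le_1$ for $l\ge0$;
\item[(R8)] $(x_1-u_1)\cdots(x_1-u_a)=0$.
\end{itemize}
\end{Defn}

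Let $*$ be the anti-involution fixing the generators. Whenever $0\le f\le r/2$ is given, we put
\[
m=r-2f,\qquad L_f=\{m+1,m+3,\dots,r-1\},\qquad E^f=\prod_{i\in L_f}e_i .
\]
We recall five standard facts.

\smallskip\noindent\textbf{(F1) Basis} \cite[Proposition~2.15, Theorem~5.5]{AMR}.
Write each Brauer diagram with $f$ cups once as $wE^fw'$, with $w,w'\in\mathfrak S_r$. The elements $wzw'$, where
\begin{equation}\label{core}
z=\prod_{j\le m}x_j^{\alpha_j}\prod_{i\in L_f}x_i^{\alpha_i}e_ix_i^{\gamma_i}
\end{equation}
and all exponents lie in $\{0,\dots,a-1\}$, form a basis, of size $a^r(2r-1)!!$. The exponents $\alpha_j,\alpha_i,\gamma_i$ count the dots on vertical strands, cups and caps. (In \cite{AMR} the dots sit at the ends of the strands. Sliding them changes an element by a sign and by terms with fewer dots.) We still have a basis if each $x_j$ in \eqref{core} is replaced by $x_j-\beta$, for a scalar $\beta$.

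\smallskip\noindent\textbf{(F2) Cups.}
We have $\dim e_iB_{a,r}(\bu)\le a^{r-1}(2r-3)!!$. Indeed, in the cyclotomic Brauer category $e_i$ factors through the object $r-2$, and the space of morphisms from $r$ to $r-2$ has this dimension \cite[Corollary~4.27, (4.45)]{RS1}.

\smallskip\noindent\textbf{(F3) Generic parameters} \cite[Theorems~4.13, 5.3, 5.5]{AMR}.
Replace $u_t$ by $u_t+\tau_t\in R=\C[[\tau_1,\dots,\tau_a]]$. The resulting algebra is free over $R$ and specializes to $B_{a,r}(\bu)$. It is semisimple over the algebraic closure $K$ of the fraction field of $R$, with simple modules $\Delta(\lambda)$, $\lambda\in\Lambda_{a,r}$.

The module $\Delta(\lambda)$ has a basis $v_\ft$ indexed by the up-down tableaux $\ft=(\emptyset=\ft_0,\ft_1,\dots,\ft_r=\lambda)$, in which each step adds or removes a box. The box in row $h$ and column $l$ of component $t$ has \emph{content} $u_t+l-h$. The element $x_j$ multiplies $v_\ft$ by the content of the box added at step $j$, or by minus the content of the box removed. The vectors $v_\ft s_i$ and $v_\ft e_i$ involve only tableaux that agree with $\ft$ outside position $i$, and $v_\ft e_i=0$ unless $\ft_{i-1}=\ft_{i+1}$.

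\smallskip\noindent\textbf{(F4) Cell modules} \cite[Theorem~7.17]{AMR}.
Order $\Lambda_{a,r}$ totally by $\prec$: first by size, then lexicographically in the parts of $\lambda^{(1)},\lambda^{(2)},\dots$. Let $|\lambda|=m$. Enter $1,\dots,m$ down the successive columns of $\lambda^{(a)}$, then of $\lambda^{(a-1)}$, and so on. Let $\mathfrak C_\lambda$ be the column stabilizer, and put $b_t=|\lambda^{(t+1)}|+\dots+|\lambda^{(a)}|$. For a fixed sign $\kappa=\pm1$, define
\[
n^\kappa_\lambda=\Big(\prod_{t=1}^{a-1}\prod_{j=1}^{b_t}(x_j-u_t)\Big)\sum_{w\in\mathfrak C_\lambda}(-\kappa)^{\ell(w)}w .
\]
Let $I_\lambda$ be the ideal generated by $E^fn^\kappa_\lambda$ and $I_{\prec\lambda}=\sum_{\mu\prec\lambda}I_\mu$. If $m\ge2$, then $E^{f+1}\in I_{\prec\lambda}$. The cell module $C^\kappa(\lambda)$ is generated by the image of $E^fn^\kappa_\lambda$ in $I_\lambda/I_{\prec\lambda}$, and
\[
I_\lambda/I_{\prec\lambda}\cong C^\kappa(\lambda)^*\otimes C^\kappa(\lambda)
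\]
as bimodules, where the first factor is made a left module by $*$. The module $C^\kappa(\lambda)$ is the specialization of a free $R$-module. Over $K$ the latter becomes $\Delta(\lambda)$ if $\kappa=1$, as the eigenvalues of $x_1,\dots,x_m$ on its generator show. If $\kappa=-1$, each component of $\lambda$ is transposed.

The case $\kappa=-1$ is the cellular structure of \cite{AMR}, with the parameters listed in reverse. The case $\kappa=1$ is the same construction applied to the signed Murphy basis, as recorded in \cite[Theorem~2.4]{GR1}. We take $\kappa=1$ for $C_{2k}(\lambda)$ and $\kappa=(-1)^k$ for $C_k(\lambda)$.

\smallskip\noindent\textbf{(F5) Simple modules} \cite{GL}, \cite[Theorem~3.12]{RSi}.
Let $D^\kappa(\mu)$ be $C^\kappa(\mu)$ modulo the radical of its form. The non-zero $D^\kappa(\mu)$ are the simple modules, each listed once, and $\mu$ is the largest $\lambda$ such that $D^\kappa(\mu)$ occurs in $C^\kappa(\lambda)$. If $|\mu|=m>0$, then $D^\kappa(\mu)\ne0$ for $B_{a,r}(\bu)$ if and only if the same is true for $B_{a,m}(\bu)$. (For either sign this comes from $E^fB_{a,r}E^f=E^fB_{a,m}$.) For even $r$, $D^\kappa(\emptyset)\neq0$ if and only if $\omega_l\neq0$ for some $l<a$.

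\subsection{A corner of $B_{a+1,r}$}
Let $A=B_{a+1,r}(u_1,\dots,u_a,\beta)$, where $\beta$ is $r$-disjoint from $u_1,\dots,u_a$. Put
\[
y_j=x_j-\beta,\qquad \bar y_j=-x_j-\beta,\qquad Y=y_1\cdots y_r,
\]
and let $\mf$ be the Fitting idempotent of $Y$. In $A$ we form the monomials \eqref{core} with $y_j$ in place of $x_j$. We call such a monomial \emph{positive} if all its exponents are positive. An up-down tableau is \emph{small} if it never has a box in component $a+1$.

\begin{Lemma}\label{corner}
\begin{enumerate}
\item The dimension of $C^\kappa(\lambda)\mf$ is the number of small tableaux of shape $\lambda$, and $\dim\mf A\mf=a^r(2r-1)!!$.
\item The elements $y_j\mf$ and $\bar y_j\mf$ are invertible in $\mf A\mf$.
\item The elements $y_is_i\mf$, $y_ie_i\mf$ and all positive monomials lie in $\mf A\mf$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Deform all the parameters, including $\beta$, as in (F3). Since $R$ is complete, $\mf$ lifts to an idempotent of $R[Y]$. It acts on $v_\ft$ by $1$ if $Y$ acts by a unit of $R$, and by $0$ otherwise.

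If $\ft$ is small, disjointness shows that all $y_j$ and $\bar y_j$ act on $v_\ft$ by units. If $\ft$ is not small, let $j$ be the first step at which a box enters component $a+1$. This box has content $\beta$, so $v_\ft y_j=0$. Thus $\mf$ is the projection onto the span of the small $v_\ft$. Comparing ranks over $K$ and $\C$ gives (1), since the small tableaux are the tableaux of level $a$. Each element in (2) satisfies a monic polynomial whose roots are units, so (2) holds.

It suffices to prove (3) over $K$. Keep $\ft$ not small and $j$ as above. If $j=i$, then $v_\ft y_i=0$. If $j\ne i$, then $v_\ft s_i$ and $v_\ft e_i$ involve no small tableau. Hence $(1-\mf)y_is_i\mf=(1-\mf)y_ie_i\mf=0$. Now let $z$ be a positive monomial. If $j\le m$ or $j\in L_f$, then $z\in y_jA$. Otherwise $j-1\in L_f$ and $\ft_{j-2}\ne\ft_j$, so $v_\ft e_{j-1}=0$. In both cases $v_\ft z=0$, so $(1-\mf)z=0$. Since $z^*$ is also a positive monomial, $z(1-\mf)=0$.
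\end{proof}

We write $y_j^{-1},\bar y_j^{-1},Y^{-1}$ for the inverses in $\mf A\mf$. An element of $\mf A\mf$ that commutes with $x_j$ also commutes with $y_j^{-1}$ and $\bar y_j^{-1}$. Define
\[
h_i=e_iy_{i+1}^{-1}=e_i\bar y_i^{-1},\qquad
\tilde e_i=y_ih_i,\qquad
\sigma_i=(y_is_i+1)y_{i+1}^{-1}=s_i\mf+h_i .
\]
The alternative expressions come from (R4) and (R3). By Lemma~\ref{corner}(3), $\sigma_i$ and $\tilde e_i$ lie in $\mf A\mf$. They are variants, free of square roots, of the generators in \cite{ES,RS2}.

With $Y'=\prod_{j\ne i,i+1}y_j$, the elements $\sigma_iY=\mf(y_is_iy_i+y_i)Y'\mf$ and $\tilde e_iY=\mf y_ie_iy_iY'\mf$ are fixed by $*$. Therefore
\begin{equation}\label{anti}
b\longmapsto Yb^*Y^{-1}\ \text{ is an anti-automorphism of $\mf A\mf$ fixing all $\sigma_i$, $\tilde e_i$, $x_j\mf$.}
\end{equation}

Let $N=\sum_{w,i}we_iA$, with $w$ running over $\mathfrak S_r$, and let $\equiv$ denote congruence modulo $N$. The right ideal $N$ contains each $h_i$ and is stable under left multiplication by $\mathfrak S_r$. Induction on $l$ therefore gives
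\begin{equation}\label{cong}
\sigma_{i_1}\cdots\sigma_{i_l}\,b\equiv s_{i_1}\cdots s_{i_l}\,b\qquad(b\in\mf A).
\end{equation}

\begin{Lemma}\label{key}
We have $\mf A\mf\cap N=0$. The elements $\sigma_i,\tilde e_i,x_j\mf$ generate $\mf A\mf$.
\end{Lemma}

\begin{proof}
The right ideal $we_iA=we_iw^{-1}A$ depends only on the two endpoints of the cup of $we_iw^{-1}$. It contains every basis element with an undotted cup joining these two points. There are $(a+1)^{r-1}(2r-3)!!$ such elements, so they span it by (F2). The same argument applies to $N^*$ and caps. Hence $N+N^*$ is spanned by the basis elements that have an undotted cup or cap. In particular, the $a^r(2r-1)!!$ basis elements $wzw'$ with $z$ positive are linearly independent modulo $N+N^*$.

For $w\in\mathfrak S_r$ fix a reduced word, and let $\sigma(w)\in\mf A\mf$ be the corresponding product of the $\sigma_i$. If $z$ is positive, then $z\in\mf A\mf$. So \eqref{cong} and its image under $*$ give
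\[
\sigma(w)\,z\,\sigma(w'^{-1})^*\in wzw'+N+N^* .
\]
The elements on the left lie in $\mf A\mf$ and are linearly independent modulo $N+N^*$. By Lemma~\ref{corner}(1) they form a basis of $\mf A\mf$. This proves $\mf A\mf\cap N=0$.

They also lie in the subalgebra generated by the $\sigma_i,\tilde e_i,x_j\mf$. Indeed, $\sigma_i^*=Y^{-1}\sigma_iY$ by \eqref{anti}, and $z=z\mf$ is a product of factors $y_j\mf$ and $y_i^{\alpha}e_iy_i^\gamma\mf=y_i^{\alpha-1}\tilde e_iy_{i+1}y_i^\gamma$.
\end{proof}

\subsection{The algebra isomorphism}
\begin{Theorem}\label{iso}
There is an isomorphism $\phi:B_{a,r}(-\bu_a)\to\mf A\mf$ with
\[
\phi(s_i)=-\sigma_i,\qquad\phi(e_i)=\tilde e_i,\qquad\phi(x_j)=-x_j\mf .
\]
\end{Theorem}

\begin{proof}
The two algebras have the same dimension, and the proposed images generate $\mf A\mf$. So we need only check the relations. By Lemma~\ref{key}, any of them may be checked modulo $N$.

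Relation (R1) follows from \eqref{cong}. Relation (R4) is clear, and (R8) holds because $y_1\mf$ is invertible.

In (R2) the statements involving $x_j$ are clear. Each of $\sigma_i,\tilde e_i$ has the form $g_iy_{i+1}^{-1}$ with $g_i\in\{y_is_i+1,\,y_ie_i\}$. For $|i-j|>1$ the product of two such elements, in either order, is $g_ig_jy_{i+1}^{-1}y_{j+1}^{-1}$.

For (R3), both $\sigma_ix_i-x_{i+1}\sigma_i$ and $x_i\sigma_i-\sigma_ix_{i+1}$ are equal to
\[
\big(y_i(e_i-1)+y_i-y_{i+1}\big)y_{i+1}^{-1}=\tilde e_i-\mf .
\]

For (R5), note that $e_{i+1}y_ie_i=e_{i+1}e_iy_{i+2}$ and $e_iy_{i+1}e_{i+1}=e_ie_{i+1}\bar y_i$ in $A$, by (R2) and (R4). Hence
\[
h_{i+1}\tilde e_i=e_{i+1}\tilde e_iy_{i+2}^{-1}=e_{i+1}h_i,\qquad
h_i\tilde e_{i+1}=e_i\tilde e_{i+1}\bar y_i^{-1}=e_ih_{i+1}.
\]
So for $|i-j|=1$ we get $\tilde e_i\tilde e_j\tilde e_i=y_ie_ih_j\tilde e_i=y_ie_ie_jh_i=\tilde e_i$.

The first two relations of (R6) follow from
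\begin{align*}
\sigma_i\tilde e_i&\equiv s_iy_ih_i\equiv y_{i+1}h_i=-(y_i+2\beta)h_i\equiv-\tilde e_i,\\
\sigma_i\tilde e_{i+1}\tilde e_i&\equiv s_iy_{i+1}e_{i+1}h_i\equiv y_is_ie_{i+1}h_i=y_is_{i+1}h_i=s_{i+1}\tilde e_i\equiv\sigma_{i+1}\tilde e_i .
\end{align*}
The second step in each line is (R3), whose error terms lie in $N$. The other two relations follow by applying \eqref{anti}.

It remains to prove (R7). Let $\omega_l$ and $\tilde\omega_l$ be the parameters of $A$ and of $B_{a,r}(-\bu_a)$. Define linear forms $\omega,\omega'$ on $\C[u]$ by $\omega(u^l)=\omega_l$ and $\omega'((-u)^l)=\tilde\omega_l$. Substituting \eqref{adm} for the two algebras, the products cancel and leave
\[
(u-\beta)\sum_{l\ge0}\omega(u^l)u^{-l-1}+(u+\beta)\sum_{l\ge0}\omega'(u^l)u^{-l-1}=1+2\beta .
\]
Thus $\omega((u-\beta)Q)=\omega'((-u-\beta)Q)$ for every polynomial $Q$. Put $P=\prod_{t\le a}(u-u_t)$. The form $\omega'$ kills the multiples of $P$, by (R7) and (R8) for $B_{a,r}(-\bu_a)$. Choose $g\in\C[u]$ with $(-u-\beta)g=1$ modulo $P$. Then $\bar y_1^{-1}=g(x_1)\mf$, and so
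\[
\tilde e_1(-x_1)^l\tilde e_1=\omega\big((u-\beta)(-u)^lg\big)\tilde e_1=\omega'\big((-u)^l\big)\tilde e_1=\tilde\omega_l\tilde e_1 .\qedhere
\]
\end{proof}

\begin{Prop}\label{cells}
For $\lambda\in\Lambda_{a,r}$, the map $\phi$ identifies $C^\kappa(\lambda)\mf$ with the cell module $C^{-\kappa}(\lambda)$ of $B_{a,r}(-\bu_a)$. For all other $\lambda\in\Lambda_{a+1,r}$ we have $C^\kappa(\lambda)\mf=0$.
\end{Prop}

\begin{proof}
Lemma~\ref{corner}(1) gives the second statement. It also shows that the two modules in the first have the same dimension $d$. Let $I_\lambda$ and $I'_\lambda$ be the ideals of (F4) for $(A,\kappa)$ and for $(B_{a,r}(-\bu_a),-\kappa)$. We have
\[
\phi(E^fn_\lambda^{-\kappa})=\Big(\prod_{i\in L_f}y_i\Big)E^f\phi(n_\lambda^{-\kappa})\prod_{i\in L_f}y_{i+1}^{-1}.
\]
Expanding $\sigma_i=s_i\mf+h_i$ as in \eqref{cong} gives $E^f\phi(n_\lambda^{-\kappa})=\pm E^fn^\kappa_\lambda\mf$ modulo the ideal generated by the $E^fe_i$ with $i<m$. These elements are conjugate to $E^{f+1}$, so they lie in $I_{\prec\lambda}$. Hence $\phi(I'_\lambda)\subseteq\mf I_\lambda\mf$ for every $\lambda\in\Lambda_{a,r}$.

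By (F4) and Lemma~\ref{corner}(1), the two sides have the same dimension, so they are equal. Their successive quotients give $C^{-\kappa}(\lambda)^{\oplus d}\cong(C^\kappa(\lambda)\mf)^{\oplus d}$, and the Krull--Schmidt theorem applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
Remove $u_{2k},u_{2k-1},\dots,u_{k+1}$ in turn, using Theorem~\ref{iso} and Proposition~\ref{cells}. The changes of sign do not affect disjointness. The resulting idempotent is $e$, because the Fitting idempotent of a product of commuting elements is the product of their Fitting idempotents. This gives the isomorphism and the statements on cell modules.

As for any idempotent, the non-zero $D_{2k}(\mu)e$ are the simple $e\cB e$-modules, each listed once. For these, $\mu\in\Lambda_{k,r}$ and $[C_k(\lambda):D_{2k}(\mu)e]=[C_{2k}(\lambda):D_{2k}(\mu)]$. The description of labels in (F5) now gives $D_{2k}(\mu)e\cong D_k(\mu)$ for all $\mu\in\Lambda_{k,r}$.
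\end{proof}

\section{The endomorphism algebra in parabolic category $\mathcal O^\frp$ of type $D_n$}

\subsection{Parabolic category $\mathcal O^\frp$}\label{sec:O}
Let $\mathfrak g=\mathfrak{so}_{2n}$. Its natural module $V$ has a basis $v_{\pm1},\dots,v_{\pm n}$, where $v_{\pm i}$ has weight $\pm\epsilon_i$ and $(v_i,v_j)=\delta_{i,-j}$. The $\epsilon_i$ are orthonormal, the positive roots are $\epsilon_i\pm\epsilon_j$ for $i<j$, and $\rho=\sum_i(n-i)\epsilon_i$. Write $\frp=\mathfrak l\oplus\mathfrak u$, and let $\mathfrak u^-$ be the opposite nilradical. By the definition of $\lc$,
\begin{equation}\label{rho}
(\lc+\rho)_{p_{t-1}+h}=u_t+\tfrac12-h\qquad(1\le h\le q_t).
\end{equation}

We use the following facts from \cite[Chapters~9 and~11]{Hum}. The module $M^\frp(\nu)\otimes V$ has a Verma flag containing $M^\frp(\nu\pm\epsilon_i)$ once for each $\mathfrak l$-dominant weight $\nu\pm\epsilon_i$. The group $\Ext^1(M^\frp(\mu),M^\frp(\nu))$ vanishes unless $\mu<\nu$ in the dominance order. Simple parabolic Verma modules are tilting, and tensoring with $V$ preserves tilting modules. If $T$ is tilting, then
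\begin{equation}\label{tilt}
\Ext^1(M^\frp(\nu),T)=0,\qquad\dim\Hom(M^\frp(\nu),T)=(T:M^\frp(\nu)).
\end{equation}
Under Assumption~\ref{ass}, it follows that $M_r$ is tilting with Verma factors $M^\frp(\hat\lambda)$, $\lambda\in\Lambda_{2k,r}$. Their multiplicities count up-down tableaux, so
\begin{equation}\label{mult}
d_\lambda:=(M_r:M^\frp(\hat\lambda))=\dim S(\hat\lambda)=\dim C_{2k}(\lambda).
\end{equation}

By \cite[Theorems~3.8 and~4.15]{RS1}, $\cB$ acts on the right of $M_r$ by $\mathfrak g$-endomorphisms. The generator $s_i$ swaps the $i$th and $(i+1)$st copies of $V$, while $e_i$ contracts them and inserts the invariant tensor. The generator $x_j$ acts on $M_{j-1}\otimes V$ by $\Omega+n-\frac12$, where $\Omega$ is the Casimir tensor.

The Casimir element acts by $(\nu,\nu+2\rho)$ in highest weight $\nu$, and so by $2n-1$ on $V$. Thus $2x_j$ is the difference of its actions on $M_j$ and on $M_{j-1}$. Consequently $X=x_1+\dots+x_r$ preserves every submodule of $M_r$, and it acts on the factor $M^\frp(\hat\lambda)$ by
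\begin{equation}\label{cont}
\tfrac12(\hat\lambda,\hat\lambda+2\rho)-\tfrac12(\lc,\lc+2\rho)=\cont(\lambda).
\end{equation}
Here $\cont(\lambda)$ is the sum of the contents of the boxes of $\lambda$, and the equality follows from \eqref{rho}.

\subsection{Simple parabolic Verma modules}
The Casimir estimate below is classical; compare the irreducibility results in \cite{Vo}.

\begin{proof}[\bf Proof of Theorem~\ref{B}]
The bound on $q_t$ is clear. The numbers $u_j\pm u_t$ with $j<t$ and $t>k$ have modulus at least $4r(r+U)-2U\ge r$, which gives disjointness.

By \eqref{rho}, $\lc+\rho=\rho_{\mathfrak l}+\chi$, where $\chi$ has the constant coordinate $u_t-q_t/2$ on the $t$th block. The hypothesis gives $\operatorname{Re}(\chi,\alpha)\le0$ for every simple root $\alpha$. Suppose that $M^\frp(\lc)$ has a singular vector of weight $\lc+\delta$. Then $\delta$ is $\mathfrak l$-dominant and $-\delta$ is a sum of simple roots. Equating Casimir eigenvalues gives
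\[
0=(\delta,\delta)+2(\delta,\rho_{\mathfrak l})+2\operatorname{Re}(\delta,\chi).
\]
All three terms are non-negative, so $\delta=0$. Hence $M^\frp(\lc)$ is simple.
\end{proof}

\subsection{The endomorphism algebra}
Assumption~\ref{ass} is in force from now on. The next proof is a leading-term argument in the manner of \cite{BCNR,RS1}.

\begin{proof}[\bf Proof of Theorem~\ref{Cthm}]
By \eqref{tilt} and \eqref{mult}, $\dim\End(M_r)=\sum d_\lambda^2=\dim\cB$. In view of Theorem~\ref{A}, it is enough to show that $\cB$ acts faithfully.

Filter $M^\frp(\lc)$ by PBW degree. The associated graded space of $M_r$ is $S(\mathfrak g/\frp)\otimes V^{\otimes r}$, the space of polynomial maps $\mathfrak u\to V^{\otimes r}$. The $s_i$ and $e_i$ preserve the filtration. Each $x_j$ raises degree by at most one, and its leading term at $\xi\in\mathfrak u$ is the action of $\xi$ on the $j$th copy of $V$. Attach vectors of $V$ to the $2r$ endpoints of a basis element $b$ from (F1). The corresponding matrix coefficient of the leading term of $b$ is
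\begin{equation}\label{symbol}
\pm\prod_{\text{strands}}(\xi^{\alpha}v,v'),
\end{equation}
where the strand carries $\alpha$ dots and has $v,v'$ at its ends. It suffices to show that these functions of $\xi$ and the vectors are linearly independent.

As $q_t\ge2r$, we can choose $r$ disjoint families of distinct indices $i_1,j_1,\dots,i_k,j_k$, with $i_t,j_t$ in the $t$th block. On each family let $\xi$ act by
\[
v_{-i_1}\mapsto\dots\mapsto v_{-i_k}\mapsto v_{j_k}\mapsto\dots\mapsto v_{j_1}\mapsto0,
\]
and let $-\xi$ act by the same rule with $i$ and $j$ exchanged. Let $\xi$ kill the other basis vectors. Then $\xi\in\mathfrak u$, and the families give $r$ mutually orthogonal $\xi$-stable subspaces. For any $\alpha<2k$, each subspace contains $v,v'$ with $(\xi^lv,v')=\delta_{l,\alpha}$ for all $l$.

Given $b$, assign these subspaces to its $r$ strands, and attach such a pair $v,v'$ to the ends of each strand, with $\alpha$ its number of dots. Then \eqref{symbol} is $\pm1$ for $b$ and $0$ for every other basis element.
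\end{proof}

\section{Decomposition numbers for arbitrary parameters}

\subsection{The cell modules}
Define the \emph{degree} of a weight $\lc+\delta$, $\delta\in\Z^n$, to be $\sum_i\delta_i$. Order these weights totally by $\prec$: first by degree, then lexicographically in $\delta$. This order refines the dominance order. On $\bF_{r,k}$ it agrees with the order on $\Lambda_{k,r}$ from (F4). We write $n_\lambda$ for the element of $\cB$ defined in (F4) with $\kappa=1$. The next lemma is in essence a type $A$ computation, of a kind familiar from \cite{BK}.

\begin{Lemma}\label{weight}
If $\lambda\in\Lambda_{k,r}$ has size $m=r-2f$, then every weight of $M_rE^fn_\lambda$ is $\preceq\hat\lambda$.
\end{Lemma}

\begin{proof}
The module $M_rE^f$ is $M_m$ tensored with an invariant vector, so we may assume $r=m$. The vectors $v_{\mathbf i}=1\otimes v_{i_1}\otimes\dots\otimes v_{i_m}$ generate $M_m$ over $U(\mathfrak u^-)$. So it suffices to show that $v_{\mathbf i}$ has weight $\preceq\hat\lambda$ whenever $v_{\mathbf i}n_\lambda\neq0$.

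If some $i_j$ is negative, the degree is less than $m$ and we are done. Otherwise the weight space of $v_{\mathbf i}$ has degree $m$. It is killed by every $e_i$, since $M_me_i\cong M_{m-2}$. By (R3), $s_i$ commutes on this space with any polynomial that is symmetric in $x_i,x_{i+1}$. This has two consequences.

First, the polynomial factor of $n_\lambda$ commutes there with the antisymmetrizer of $\mathfrak C_\lambda$. So the $i_j$ are distinct as $j$ runs through any one column of $\lambda$.

Second, for $1\le t<k$ we have $i_j>p_t$ whenever $j\le b_t$. To see this, put $g(x)=(x-u_1)\cdots(x-u_t)$. The vectors $1\otimes v_i$ with $i\le p_t$ generate a submodule of $M_1$ with Verma factors $M^\frp(\lc+\epsilon_{p_{l-1}+1})$, $1\le l\le t$. By \eqref{cont}, $g(x_1)$ kills this submodule. The product $g(x_1)\cdots g(x_{b_t})$ commutes with $\mathfrak S_{b_t}$ on our weight space, so it kills $v_{\mathbf i}$ if $i_j\le p_t$ for some $j\le b_t$. But this product divides the polynomial factor of $n_\lambda$.

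A column of length $h$ in $\lambda^{(t)}$ therefore carries $h$ distinct indices greater than $p_{t-1}$. Its contribution to the weight is at most $\epsilon_{p_{t-1}+1}+\dots+\epsilon_{p_{t-1}+h}$ in the dominance order. These bounds add up to $\hat\lambda-\lc$.
\end{proof}

The element $X=x_1+\dots+x_r$ is central in $\cB$, by (R2)--(R4). It acts by $\cont(\lambda)$ on $S(\hat\lambda)$, by \eqref{cont}, and on $C_{2k}(\lambda)$, by (F3) and (F4). If $\lambda\in\Lambda_{k,r}$, then $|\cont(\lambda)|<r(r+U)$. For any other $\lambda$,
\[
\operatorname{Re}\cont(\lambda)\ge\min_tq_t-r(r+U)>r(r+U).
\]
Hence there is a central idempotent $\zeta\in\C[X]$ that acts on $S(\hat\lambda)$, $C_{2k}(\lambda)$ and the factor $M^\frp(\hat\lambda)$ by $1$ if $\lambda\in\Lambda_{k,r}$, and by $0$ otherwise. By Theorem~\ref{A}, the idempotent $e(1-\zeta)$ kills every cell module, so $e=e\zeta$.

\begin{Prop}\label{SC}
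For $\lambda\in\Lambda_{k,r}$, the $\cB$-modules $S(\hat\lambda)$ and $C_{2k}(\lambda)$ are isomorphic.
\end{Prop}

\begin{proof}
List $\Lambda_{k,r}$ as $\lambda_1\prec\lambda_2\prec\cdots$, and put $d_i=d_{\lambda_i}$. Let $H_0=0$ and $H_i=I_{\lambda_i}\zeta$. Since $\zeta$ kills the cell layers labelled outside $\Lambda_{k,r}$, the ideal $H_i$ is generated by the elements $E^fn_\lambda\zeta$ for $\lambda=\lambda_1,\dots,\lambda_i$, and
\begin{equation}\label{H}
H_i/H_{i-1}\cong C_{2k}(\lambda_i)^{\oplus d_i}.
\end{equation}

We compare this chain with the one underlying the cellular structure of \cite{AST}. The module $T=M_r\zeta$ is tilting, and $\End(T)^{\rm op}=\cB\zeta$. Arrange its Verma flag as $T=T^1\supset T^2\supset\cdots$, with $T^i/T^{i+1}\cong M^\frp(\hat\lambda_i)^{\oplus d_i}$. Let
\[
J_i=\{b\in\cB\zeta\mid T^{i+1}b=0\}=\Hom(T/T^{i+1},T).
\]
By \eqref{tilt}, restriction to $T^i$ gives an isomorphism of right $\cB$-modules
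\begin{equation}\label{J}
J_i/J_{i-1}\cong\Hom(T^i/T^{i+1},T)\cong S(\hat\lambda_i)^{\oplus d_i}.
\end{equation}

The elements of $\cB$ that kill all weight spaces of weight $\succ\hat\lambda_i$ form a two-sided ideal. It contains $H_i$, by Lemma~\ref{weight}. Since $T^{i+1}$ is generated by vectors of such weights, $H_i\subseteq J_i$. By \eqref{mult}, both spaces have dimension $d_1^2+\dots+d_i^2$, so $H_i=J_i$ for all $i$. Now compare \eqref{H} with \eqref{J} and apply the Krull--Schmidt theorem.
\end{proof}

\subsection{Decomposition numbers of $B_{k,r}((-1)^k\bu_k)$}

\begin{proof}[\bf Proof of Theorem~\ref{D}]
If $\lambda\notin\Lambda_{k,r}$, then $e=e\zeta$ kills $S(\hat\lambda)$ and $C_{2k}(\lambda)$. If $\lambda\in\Lambda_{k,r}$, then Proposition~\ref{SC} and Theorem~\ref{A} give $S(\hat\lambda)e\cong C_{2k}(\lambda)e\cong C_k(\lambda)$. This proves (1).

By Theorem~\ref{Cthm}, the $D(\hat\mu)$ with $\hat\mu\in\bar\bF_r$ are the simple $\cB$-modules, each listed once. Let $\pi\in\cB$ be a primitive idempotent with $M_r\pi\cong T^\frp(\hat\mu)$. Then $\pi\cB$ is the projective cover of $D(\hat\mu)$, and \eqref{tilt} gives
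\begin{equation}\label{dec}
[S(\hat\lambda):D(\hat\mu)]=\dim S(\hat\lambda)\pi=\dim\Hom(M^\frp(\hat\lambda),T^\frp(\hat\mu))=(T^\frp(\hat\mu):M^\frp(\hat\lambda)).
\end{equation}
Truncation by $e$ is exact, and it maps the simple modules that it does not kill bijectively onto the simple $B$-modules. This proves (3) and (4).

By \eqref{dec}, a non-zero $D(\hat\mu)$ occurs in $S(\hat\mu)$, and it occurs in $S(\hat\lambda)$ only if $\hat\lambda\preceq\hat\mu$. In particular $D(\hat\mu)e=0$ for $\mu\notin\Lambda_{k,r}$. The simple $\cB\zeta$-modules are the non-zero $D(\hat\mu)$, and also the non-zero $D_{2k}(\mu)$, with $\mu\in\Lambda_{k,r}$. In both lists, $\mu$ is the largest $\lambda\in\Lambda_{k,r}$ such that the module occurs in $S(\hat\lambda)\cong C_{2k}(\lambda)$. So the two labellings agree. Together with Theorem~\ref{A}, this gives
\[
D(\hat\mu)\cong D_{2k}(\mu),\qquad D(\hat\mu)e\cong D_k(\mu)\qquad(\mu\in\Lambda_{k,r}).
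\]

To finish (2), we compare the vanishing of $D_k(\mu)$ and $D_{2k}(\mu)$. Let $\mu\neq\emptyset$. By (F5) we may replace $r$ by $|\mu|$, and Theorem~\ref{A} still applies. A tableau of shape $\mu$ now only adds boxes, so $\dim C_{2k}(\mu)=\dim C_k(\mu)$. Thus $e$ acts as the identity on $C_{2k}(\mu)$, and $D_{2k}(\mu)=D_{2k}(\mu)e\cong D_k(\mu)$.

Finally, let $\mu=\emptyset$. The algebra $\cB$ has $\omega_0=2n\ne0$, so $D_{2k}(\emptyset)\ne0$ by (F5). Again by (F5), $D_k(\emptyset)=0$ exactly when $\emptyset$ is exceptional.
\end{proof}

\begin{thebibliography}{BCNR}

\bibitem[AST]{AST} H.~H. Andersen, C. Stroppel and D. Tubbenhauer, \emph{Cellular structures using $U_q$-tilting modules}, Pacific J. Math. \textbf{292} (2018), 21--59.

\bibitem[AMR]{AMR} S. Ariki, A. Mathas and H. Rui, \emph{Cyclotomic Nazarov--Wenzl algebras}, Nagoya Math. J. \textbf{182} (2006), 47--134.

\bibitem[BCNR]{BCNR} J. Brundan, J. Comes, D. Nash and A. Reynolds, \emph{A basis theorem for the affine oriented Brauer category and its cyclotomic quotients}, Quantum Topol. \textbf{8} (2017), 75--112.

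\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Schur--Weyl duality for higher levels}, Selecta Math. (N.S.) \textbf{14} (2008), 1--57.

\bibitem[BSW]{BSW} J. Brundan, A. Savage and B. Webster, \emph{Brauer and iquantum categorification}, arXiv:2610.25922.

\bibitem[ES]{ES} M. Ehrig and C. Stroppel, \emph{Koszul gradings on Brauer algebras}, Int. Math. Res. Not. IMRN (2016), no.~13, 3970--4011.

\bibitem[GR1]{GR1} M. Gao and H. Rui, \emph{Decomposition numbers of cyclotomic Brauer algebras over the complex field, I}, with an appendix by W. Xiao, arXiv:2502.00420.

\bibitem[GR2]{GR2} M. Gao and H. Rui, \emph{Cyclotomic Brauer categories and $\imath$-canonical bases}, arXiv:2612.42884.

\bibitem[GRS]{GRS} M. Gao, H. Rui and L. Song, \emph{Affine and cyclotomic Brauer categorification via $\imath$-Kac--Moody $2$-categories: the half-integral type AIII case}, arXiv:2609.07018.

\bibitem[GL]{GL} J.~J. Graham and G.~I. Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996), 1--34.

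\bibitem[Hum]{Hum} J.~E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[RSi]{RSi} H. Rui and M. Si, \emph{On the structure of cyclotomic Nazarov--Wenzl algebras}, J. Pure Appl. Algebra \textbf{212} (2008), 2209--2235.

\bibitem[RS1]{RS1} H. Rui and L. Song, \emph{Affine Brauer category and parabolic category $\mathcal O$ in types $B,C,D$}, Math. Z. \textbf{293} (2019), 503--550.

\bibitem[RS2]{RS2} H. Rui and L. Song, \emph{Decomposition numbers of the cyclotomic Brauer algebra over the complex field, II}, arXiv:2502.02081.

\bibitem[So]{So} W. Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory \textbf{2} (1998), 432--448.

\bibitem[Vo]{Vo} D.~A. Vogan, Jr., \emph{Unitarizability of certain series of representations}, Ann. of Math. (2) \textbf{120} (1984), 141--187.

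\end{thebibliography}
\end{document}
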